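\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title{The integral homotopy rigidity problem for loops and suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P35, 55P60, Secondary 55P15, 55P45.}
\keywords{Homotopy rigidity, co-$H$-space, $H$-space, Mislin genus,
wedge decomposition}

\begin{abstract}
We answer the integral homotopy rigidity question of Huang and Wu. The
functors $\Omega$ and $\Sigma\Omega$ distinguish all simply-connected finite
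co-$H$-spaces with rational homology in a given set of degrees if and only if
that set satisfies an explicit non-resonance condition. In general they
remember the Mislin genus, and may remember nothing more. We also show that
$\Sigma$ and $\Omega\Sigma$ fail to distinguish finite $H$-spaces, even
$2$-connected closed manifolds. All four functors are known to be rigid after
localizing at a prime.
\end{abstract}

\maketitle

\section{Introduction}

Looping and suspending are the two standard ways of making a space easier to
decompose. The James splitting, the Hilton--Milnor theorem and their many
descendants all describe a space only after one or both of these functors
have been applied. It is therefore important to know how much of the original
space such a description retains.

A functor $F$ is \emph{homotopy rigid} on a class of spaces if, for $X$ and
$Y$ in the class, $F(X)\simeq F(Y)$ implies $X\simeq Y$. Some restriction on
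the class is needed. For example, $S^{2}\times S^{2}$ and
$S^{2}\vee S^{2}\vee S^{4}$ have homotopy equivalent suspensions, while
$S^{2}$ and $S^{3}\times\mathbb{C}P^{\infty}$ have homotopy equivalent loop
spaces. The natural classes to consider are the co-$H$-spaces, for which $X$
is a retract of $\Sigma\Omega X$, and the $H$-spaces, for which $X$ is a
retract of $\Omega\Sigma X$.

The rigidity problem for $\Sigma\Omega$ goes back to Buchstaber. Grbi\'{c}
and Wu~\cite{GW} solved it for $p$-local finite co-$H$-spaces, and Huang and
Wu extended their result as follows.

\begin{theorem}[\cite{HW}]
  \label{local}
  Let $p$ be a prime. The functors $\Sigma\Omega$ and $\Omega$ are homotopy
  rigid on simply-connected $p$-local co-$H$-spaces of finite type. The
  functors $\Omega\Sigma$ and $\Sigma$ are homotopy rigid on connected
  $p$-local $H$-spaces of finite type.
\end{theorem}

Two nilpotent spaces of finite type have the same \emph{Mislin genus},
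written $X\sim Y$, if $X_{(p)}\simeq Y_{(p)}$ for every prime $p$. By
Theorem~\ref{local}, each of the four functors determines the genus. Huang
and Wu~\cite{HW} raised the question of whether rigidity holds integrally,
and identified the genus as the obstacle. One case was known: Grbi\'{c} and
Wu~\cite{GW} had shown that $\Sigma\Omega$ is rigid on simply-connected
finite co-$H$-spaces whose reduced homology is finite.

We show that the answer is no for all four functors. For co-$H$-spaces we
also find exactly which sets of rational homology degrees force a positive
answer. Throughout, homology is reduced, and a \emph{finite co-$H$-space} is
a simply-connected finite $CW$-complex which admits a comultiplication. For a
set $N\subseteq\{2,3,\ldots\}$, let $\C(N)$ be the class of finite
co-$H$-spaces $X$ with $H_{n}(X;\Q)=0$ for $n\notin N$. No condition is
placed on torsion. Call $N$ \emph{resonant} if there is an equation
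\begin{equation}
  \label{resonance}
  n-1=(n_{1}-1)+\cdots+(n_{r}-1)
\end{equation}
where $r\geq 2$ and $n,n_{1},\ldots,n_{r}\in N$, with repetitions allowed.

\begin{theorem}
  \label{main}
  For $N\subseteq\{2,3,\ldots\}$, the following are equivalent:
  \begin{enumerate}
    \item[(a)] $\Sigma\Omega$ is homotopy rigid on $\C(N)$;
    \item[(b)] $\Omega$ is homotopy rigid on $\C(N)$;
    \item[(c)] $N$ is not resonant.
  \end{enumerate}
  If $N$ is resonant then, for every $b\geq 2$, there are $b$ distinct
  homotopy types in $\C(N)$ whose loop spaces are homotopy equivalent.
\end{theorem}

The integral result in~\cite{GW} is the case $N=\emptyset$. Failure can be
seen with very few cells. If $\nu$ generates $\pi_{8}(S^{5})\cong\Z/24$, we
will see that
\[\Omega\bigl(S^{3}\vee(S^{5}\cup_{\nu}e^{9})\bigr)\simeq
  \Omega\bigl(S^{3}\vee(S^{5}\cup_{5\nu}e^{9})\bigr),\]
although the two three-cell complexes are not homotopy equivalent. In fact,
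an entire genus may be collapsed, so the integral information obtained from
Theorem~\ref{local} is best possible.

\begin{theorem}
  \label{genus}
  Let $X$ and $Y$ be $2$-connected finite co-$H$-spaces and let
  $W=S^{2}\vee S^{2}$. Then $W\vee X\simeq W\vee Y$ if and only if
  $X\simeq Y$, whereas
  \[\Omega(W\vee X)\simeq\Omega(W\vee Y)\iff
    \Sigma\Omega(W\vee X)\simeq\Sigma\Omega(W\vee Y)\iff X\sim Y.\]
\end{theorem}

For the other two functors we prove the following.

\begin{theorem}
  \label{manifolds}
  For every $b\geq 2$, there are $b$ closed smooth $2$-connected manifolds of
  distinct homotopy types, each an $H$-space, whose suspensions are homotopy
  equivalent. So neither $\Sigma$ nor $\Omega\Sigma$ is homotopy rigid on
  finite $H$-spaces.
\end{theorem}

Hilton~\cite{H} showed that inequivalent complexes can become equivalent
after wedging with a sphere. Such non-cancellation was related to the genus
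by Wilkerson~\cite{W1} and Zabrodsky~\cite{Z2}. Our use of determinants is
modelled on Zabrodsky's description of the genus of an $H$-space and on its
dual, due to McGibbon~\cite{M}. The additional point is that looping or
suspending creates wedge summands in new degrees, and these can absorb the
determinants even when the original space cannot. In
Sections~\ref{sec:type} and~\ref{sec:H} the method is extended to spaces of
finite type and to $H$-spaces.

\section{A special case}
\label{sec:special}

In this section we give a counterexample which needs no localization. Recall
from~\cite{Ga} that if $B$ is a simply-connected co-$H$-space, then the
evaluation map $\ev\colon\Sigma\Omega B\to B$ has a right homotopy inverse,
which we denote by $s$.

\begin{lemma}
  \label{loopwedge}
  Let $A=\bigvee_{j=1}^{r}S^{a_{j}+1}$ with each $a_{j}\geq 1$, and let $B$
  be a simply-connected co-$H$-space. Then
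  \[\Omega(A\vee B)\simeq\Omega A\times
    \Omega\Bigl(\bigvee_{w}\Sigma^{|w|}B\Bigr).\]
  Here $w$ runs over all words, including the empty word, in letters $x_{j}$
  of degree $a_{j}$, and $|w|$ is the total degree.
\end{lemma}

\begin{proof}
The pinch map $A\vee B\to A$ has a section, and its homotopy fibre is
$(\Omega A)_{+}\wedge B$ by~\cite{Gr}. So it suffices to identify this fibre.
The James splitting~\cite{J} gives a homotopy equivalence
$\theta\colon\Sigma((\Omega A)_{+})\to\bigvee_{w}S^{|w|+1}$. Moving the
suspension coordinate as needed, form the composite
\[(\Omega A)_{+}\wedge B\xrightarrow{1\wedge s}
  (\Omega A)_{+}\wedge\Sigma\Omega B\xrightarrow{\theta\wedge 1}
  \bigvee_{w}\Sigma^{|w|}\Sigma\Omega B\xrightarrow{\ev}
  \bigvee_{w}\Sigma^{|w|}B.\]
As $H_{*}(\Omega A)$ is free, the K\"{u}nneth theorem shows that the induced
map in homology is $\theta_{*}\otimes(\ev\circ s)_{*}$, up to signs. This is
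an isomorphism, and both ends are simply-connected, so the composite is a
homotopy equivalence.
\end{proof}

Let $\nu\in\pi_{8}(S^{5})$ be the suspension of the Hopf map. For $k$ prime
to $24$, let $Q_{k}=S^{5}\cup_{k\nu}e^{9}$. If a map $Q_{k}\to Q_{l}$ has
degree $a$ on $H_{5}$ and degree $u$ on $H_{9}$, then comparing attaching
maps gives
\begin{equation}
  \label{degrees}
  ak\equiv ul\pmod{24}.
\end{equation}
Thus $Q_{1},Q_{5},Q_{7},Q_{11}$ are distinct homotopy types. They have the
same genus: the evident map $Q_{k}\to Q_{1}$ is an equivalence at $2$ and
$3$, and at other primes each $Q_{k}$ is $S^{5}\vee S^{9}$.

\begin{proposition}
  \label{fourcell}
  The spaces $S^{3}\vee S^{3}\vee Q_{k}$ for $k=1,5,7,11$ are distinct
  homotopy types with homotopy equivalent loop spaces.
\end{proposition}

\begin{proof}
Composing an equivalence between two of these spaces with the inclusion and
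pinch maps gives a homology isomorphism $Q_{k}\to Q_{l}$, so $k=l$.

Next, $S^{5}\vee Q_{k}$ is the cofibre of
$(0,k)\in\pi_{8}(S^{5}\vee S^{5})\cong(\Z/24)^{2}$. A matrix in $SL_{2}(\Z)$
takes $(0,1)$ to $(0,k)$ modulo $24$, so
$S^{5}\vee Q_{k}\simeq S^{5}\vee Q_{1}$, as in~\cite{H}. Apply
Lemma~\ref{loopwedge} with $A=S^{3}$ and $B=S^{3}\vee Q_{k}$. The wedge which
appears is
\[\bigvee_{i\geq 0}\Sigma^{2i}(S^{3}\vee Q_{k})=
  S^{3}\vee\bigvee_{i\geq 0}\Sigma^{2i}(S^{5}\vee Q_{k}),\]
whose homotopy type does not depend on $k$.
\end{proof}

\section{Some general properties of co-$H$-spaces}
\label{sec:general}

In this section we study which homomorphisms in homology are induced by maps.
The first four lemmas are of a standard kind (compare~\cite{M,W1}), and are
proved in the form needed later. Let
$R(X,Y)\subseteq\Hom(H_{*}X,H_{*}Y)$ be the set of degree zero homomorphisms
induced by maps $X\to Y$. Let $T_{n}X$ be the torsion subgroup of $H_{n}X$,
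and let $F_{n}X=H_{n}X/T_{n}X$. A \emph{$p$-equivalence} is a map inducing an
isomorphism on $H_{*}(-;\Z_{(p)})$.

\begin{lemma}
  \label{additive}
  If $X$ is a simply-connected co-$H$-space then $R(X,Y)$ is a subgroup of
  $\Hom(H_{*}X,H_{*}Y)$.
\end{lemma}

\begin{proof}
Given $f,g\colon X\to Y$, take the difference of $f\circ\ev$ and $g\circ\ev$
in the group $[\Sigma\Omega X,Y]$ and precompose with $s$. The result induces
$f_{*}-g_{*}$.
\end{proof}

\begin{lemma}
  \label{localize}
  Let $X$ and $Y$ be finite co-$H$-spaces and let $p$ be a prime or zero.
  Then $R(X_{(p)},Y_{(p)})=R(X,Y)\otimes\Z_{(p)}$, where $\Z_{(0)}=\Q$.
\end{lemma}

\begin{proof}
List the positive integers invertible in $\Z_{(p)}$ as $m_{1},m_{2},\ldots$.
By Lemma~\ref{additive}, multiplication by $m_{j}$ on $H_{*}Y$ is induced by
a self-map of $Y$. These maps localize to equivalences, so the right side is
contained in the left. Their mapping telescope is $Y_{(p)}$. Since $X$ is
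finite, any map $g\colon X\to Y_{(p)}$ factors up to homotopy through a stage
of the telescope. Hence $m_{1}\cdots m_{j}\,g_{*}$ is the localization of an
element of $R(X,Y)$ for some $j$.
\end{proof}

\begin{lemma}
  \label{index}
  For finite co-$H$-spaces $X$ and $Y$, the index of $R(X,Y)$ in
  $\Hom(H_{*}X,H_{*}Y)$ is finite and depends only on the genera of $X$
  and~$Y$.
\end{lemma}

\begin{proof}
Rationally, $X$ and $Y$ are wedges of spheres, so every homomorphism of their
rational homology groups is induced by a map $X_{(0)}\to Y_{(0)}$. By
Lemma~\ref{localize}, the finitely generated group
$\Hom(H_{*}X,H_{*}Y)/R(X,Y)$ is finite. The same lemma identifies its
$p$-component with
$\Hom(H_{*}X_{(p)},H_{*}Y_{(p)})/R(X_{(p)},Y_{(p)})$.
\end{proof}

Let $t(X,Y)$ be the product of this index with the order of $T_{*}X$. Note
that if $X\sim Y$ then $H_{*}X\cong H_{*}Y$.

\begin{lemma}
  \label{crt}
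  Let $X\sim Y$ be finite co-$H$-spaces and let $u$ be a positive integer.
  There is a map $X\to Y$ which is a $p$-equivalence for every prime $p$
  dividing $u$.
\end{lemma}

\begin{proof}
For each such $p$, Lemma~\ref{localize} gives a $p$-equivalence
$f_{p}\colon X\to Y$. Choose an integer $c_{p}\equiv 1\pmod p$ which is
divisible by the other prime factors of $u$. By Lemma~\ref{additive}, some
map $f$ induces $\sum_{p}c_{p}(f_{p})_{*}$. Modulo $p$ this agrees with
$(f_{p})_{*}$, so it is $p$-locally onto by Nakayama's lemma. An epimorphism
between isomorphic finitely generated $\Z_{(p)}$-modules is an isomorphism.
\end{proof}

The next result is the source of the positive half of Theorem~\ref{main}.

\begin{proposition}
  \label{freepart}
  Let $X\sim Y$ be finite co-$H$-spaces. If some map $f\colon X\to Y$
  induces an isomorphism $F_{*}X\to F_{*}Y$, then $X\simeq Y$.
\end{proposition}

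\begin{proof}
Fix a prime $p$ dividing the order of $T_{*}X$, and a homotopy equivalence
$g\colon X_{(p)}\to Y_{(p)}$. Let $H=H_{*}X_{(p)}$. The endomorphism
$a=g_{*}^{-1}f_{*}$ of $H$ lies in the $\Z_{(p)}$-algebra
$R(X_{(p)},X_{(p)})$ and is invertible modulo torsion. Let $\chi$ be its
characteristic polynomial on $F_{*}X\otimes\Z_{(p)}$, rescaled by a unit so
that $\chi(0)=1$. Then $\chi(a)$ has finite image. Only finitely many
endomorphisms of $H$ have finite image, so some positive power $e$ of
$\chi(a)$ is idempotent.

The idempotent $e$ commutes with $a$, and $\chi(a)$ is nilpotent on $(1-e)H$.
Write $\chi(a)=1-a\,h(a)$ for a polynomial $h$. Then $a\,h(a)$, and hence
$a$, is invertible on $(1-e)H$. Therefore
\[a+(1-a)e=a(1-e)+e\]
is an automorphism of $H$. Put $\tau_{p}=g_{*}(1-a)e$. This has finite order,
so by Lemma~\ref{localize} it may be regarded as an element of $R(X,Y)$ of
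$p$-power order. By construction, $f_{*}+\tau_{p}$ is an isomorphism at $p$.

Now consider $f_{*}+\sum_{p}\tau_{p}$, where the sum is over the primes
dividing the order of $T_{*}X$. It is an isomorphism at these primes. At any
other prime it equals $f_{*}$, which is an isomorphism there by hypothesis.
By Lemma~\ref{additive} it is induced by a map, and this map is a homotopy
equivalence.
\end{proof}

\begin{corollary}
  \label{cancel}
  Let $X\sim Y$ be finite co-$H$-spaces. Suppose that
  $U\vee X\simeq V\vee Y$, where $U$ and $V$ have no rational homology in
  any degree in which $X$ does. Then $X\simeq Y$.
\end{corollary}

\begin{proof}
The composite $X\to U\vee X\simeq V\vee Y\to Y$ is an isomorphism on $F_{*}$.
\end{proof}

\section{A condition for two wedges to be homotopy equivalent}
\label{sec:condition}

The aim of this section is Theorem~\ref{absorb}, which replaces the explicit
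matrix used in Proposition~\ref{fourcell}. We consider finite or countable
wedges
\[X=\bigvee_{i\in I}X_{i},\qquad Y=\bigvee_{i\in I}Y_{i}\]
of finite co-$H$-spaces. Call these \emph{matched} if $X_{i}\sim Y_{i}$ for
each $i$, and the set $I_{n}=\{i\mid H_{n}X_{i}\neq 0\}$ is finite for each
$n$. In that case let
\[t_{n}=\prod_{i,j\in I_{n}}t(X_{i},Y_{j}).\]
Fix bases for the groups $F_{n}X_{i}$ and $F_{n}Y_{i}$. For a map $f$, write
$\det_{n}f$ for the determinant of the homomorphism it induces on $F_{n}$,
taken to be $1$ if the groups are zero.

\begin{lemma}
  \label{detlemma}
  Let $X$ and $Y$ be matched wedges. Suppose that maps
  $f_{i}\colon X_{i}\to Y_{i}$ induce isomorphisms on $T_{*}$, and that
  $f=\bigvee f_{i}$ satisfies $\det_{n}f\equiv\pm 1\pmod{t_{n}}$ for all
  $n$. Then $X\simeq Y$.
\end{lemma}

\begin{proof}
Reduction $SL_{r}(\Z)\to SL_{r}(\Z/t_{n})$ is onto. So there is a
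homomorphism $\bar{\psi}_{n}\colon F_{n}X\to F_{n}Y$ for which
$f_{*}+t_{n}\bar{\psi}_{n}$ is an isomorphism. Lift it to a composite
$\psi_{n}\colon H_{n}X\to F_{n}X\to H_{n}Y$, and let
$\psi_{n}^{ij}\colon H_{n}X_{i}\to H_{n}Y_{j}$ be the components, for
$i,j\in I_{n}$. Extend these by zero in other degrees. By the definition of
$t_{n}$, we have $t_{n}\psi_{n}^{ij}\in R(X_{i},Y_{j})$.

For fixed $i$ only finitely many pairs $(n,j)$ occur. So by
Lemma~\ref{additive} there is a map $g_{i}\colon X_{i}\to Y$ inducing
$(f_{i})_{*}+\sum_{n,j}t_{n}\psi_{n}^{ij}$. Together these define
$g\colon X\to Y$. On $T_{*}$ the map $g$ agrees with $f$, and on $F_{*}$ it
is an isomorphism. By the five lemma $g_{*}$ is an isomorphism, so $g$ is a
homotopy equivalence.
\end{proof}

To apply the lemma we need a way of changing the determinant in one degree
without disturbing those below it.

\begin{definition}
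An integer $n$ is a \emph{leading degree} of a finite co-$H$-space $Z$ if
there is an idempotent $e\in R(Z,Z)$ whose image has rank one in degree $n$
and rank zero in all lower degrees.
\end{definition}

There are two cases of interest. First, $n$ is a leading degree if $S^{n}$ is
a retract of $Z$. Second, taking $e=1$, it is a leading degree if the first
nonzero rational homology group of $Z$ is in degree $n$ and is
one-dimensional.

\begin{theorem}
  \label{absorb}
  Let $X$ and $Y$ be matched wedges. Suppose that every $n$ with
  $H_{n}(X;\Q)\neq 0$ is a leading degree of some $X_{i}$. Then $X\simeq Y$.
\end{theorem}

\begin{proof}
Let $u_{i}$ be the product of the finitely many $t_{n}$ for which
$i\in I_{n}$. It is divisible by the order of $T_{*}X_{i}$. By
Lemma~\ref{crt}, choose $h_{i}\colon X_{i}\to Y_{i}$ which is a
$p$-equivalence for every $p$ dividing $u_{i}$.

For each $n$ with $H_{n}(X;\Q)\neq 0$, choose an index $i(n)$ and an
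idempotent $e_{n}$ exhibiting $n$ as a leading degree of $X_{i(n)}$. Then
$i(n)\in I_{n}$, so each index is chosen only finitely often. Let $c_{n}$ be
an integer prime to $u_{i(n)}$, to be specified. By Lemma~\ref{additive},
there is a self-map $\gamma_{n}$ of $X_{i(n)}$ inducing $1+(c_{n}-1)e_{n}$.
It is a $p$-equivalence for every $p$ dividing $u_{i(n)}$. Its determinant is
$1$ in degrees below $n$, is $c_{n}$ in degree $n$, and is a power of $c_{n}$
in higher degrees.

Let $f_{i}$ be $h_{i}$ precomposed with all the $\gamma_{n}$ having
$i(n)=i$, in any order. Then $f_{i}$ is an isomorphism on $T_{*}$. For
$f=\bigvee f_{i}$ and each $n$ as above, we have
\[{\det}_{n}f=c_{n}\,\delta_{n},\qquad\text{where}\quad
  \delta_{n}=\prod_{i\in I_{n}}{\det}_{n}h_{i}\cdot
  \prod_{m<n,\ i(m)\in I_{n}}{\det}_{n}\gamma_{m}.\]
The integer $\delta_{n}$ involves only those $c_{m}$ with $m<n$. It is prime
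to $t_{n}$, because $t_{n}$ divides $u_{i}$ for every $i\in I_{n}$. As
$(\Z/u_{i(n)})^{\times}\to(\Z/t_{n})^{\times}$ is onto, we may choose the
$c_{n}$ in increasing order of $n$ so that
$c_{n}\delta_{n}\equiv 1\pmod{t_{n}}$. Now apply Lemma~\ref{detlemma}.
\end{proof}

\section{Rigidity for finite co-$H$-spaces}
\label{sec:main}

In this section we prove Theorems~\ref{main} and~\ref{genus}. The complexes
$Q_{k}$ have rational homology in two degrees, which is too many to deal with
an arbitrary resonant set. So we first construct a large genus whose rational
homology lies in one degree.

We use the following facts, for an odd prime $p$ and $q=2p-2$. For
$1\leq i<p$, the $p$-component of the stable stem $\pi^{S}_{iq-1}$ is $\Z/p$,
and is generated by the stabilization of an element
$\alpha_{i}\in\pi_{iq+2}(S^{3})$ of order $p$. The other positive stems below
$pq-2$ have no $p$-torsion, and $\alpha_{1}$ is detected by $\mathcal{P}^{1}$
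(see~\cite[Chapter XIII]{T}). Also, $\alpha_{1}\colon S^{2p}\to S^{3}$ is a
co-$H$-map, and the cofibre of a co-$H$-map is a co-$H$-space~\cite{BH}.

\begin{lemma}
  \label{scalar}
  Let $b\geq 2$ and let $p>b+1$ be a prime. There is a $(2p-2)$-connected
  finite suspension $D$, with $H_{*}D$ a finite $p$-group, such that:
  \begin{enumerate}
    \item[(a)] there is a suspension map
      $\pi\colon D\to\bigvee_{j=1}^{b}S^{2p}$ inducing an isomorphism on
      $H_{2p}(-;\Z/p)$;
    \item[(b)] every stable self-map of $D$ acts on $H_{2p}(D;\Z/p)$ by a
      scalar.
  \end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq i\leq b+1$, let $P_{i}(m)=S^{2p-2+iq}\cup_{m}e^{2p-1+iq}$. Let
$\rho\colon P_{i}(p^{2})\to P_{i}(p)$ have degree $1$ on the bottom cell and
degree $p$ on the top cell. Define $\bar{\alpha}_{i}$ as the composite
\[P_{i}(p^{2})\xrightarrow{\rho}P_{i}(p)\longrightarrow S^{2p-1},\]
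where the second map extends the suspension of $\alpha_{i}$ to $S^{2p-1}$.

Let $E$ be a wedge of $b$ copies of $S^{2p-1}\cup_{p}e^{2p}$. Let
$v_{1},\ldots,v_{b}$ be the inclusions of the spheres into its
$(2p-1)$-skeleton, and let $v_{b+1}=v_{1}+\cdots+v_{b}$. Define $D$ as the
cofibre of the map $\bigvee_{i=1}^{b+1}P_{i}(p^{2})\to E$ with components
$v_{i}\circ\bar{\alpha}_{i}$. These components land in the $(2p-1)$-skeleton,
so the pinch map from $E$ to its top cells extends to a map $\pi$ on $D$,
constant on the cones. Since $2p-2\geq 3$, the construction can be carried
out one dimension lower and then suspended. The cells added to $E$ have
dimension greater than $2p+1$, so~(a) holds.

For~(b), work stably. Let $V=\pi^{S}_{2p-1}(D)\cong(\Z/p)^{b}$, and let
$L_{i}$ be the kernel of
\[V\longrightarrow\pi^{S}_{2p-2+iq}(D),\qquad v\longmapsto v\circ\alpha_{i}.\]
We claim that $L_{i}$ is the line spanned by $v_{i}$. The corresponding
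homomorphism into $\pi^{S}_{2p-2+iq}(E)$ is injective, as $\alpha_{i}$ is not
divisible by $p$. So by exactness it suffices to find the image of each group
$\pi^{S}_{2p-2+iq}(P_{j}(p^{2}))$ in $\pi^{S}_{2p-2+iq}(E)$. If $j>i$ the
group is zero. If $j=i$ it is generated by the bottom cell, whose image is
$v_{i}\circ\alpha_{i}$. Suppose $j<i$. As $\pi^{S}_{(i-j)q}$ has no
$p$-torsion, pinching to the top cell embeds $\pi^{S}_{2p-2+iq}(P_{j}(m))$ in
the $p$-component $\Z/p$ of $\pi^{S}_{(i-j)q-1}$, for both $m=p$ and
$m=p^{2}$. Since $\rho$ has degree $p$ on the top cell, it induces zero, and
therefore so does $\bar{\alpha}_{j}$. This proves the claim.

A stable self-map of $D$ preserves each $L_{i}$. So it has the basis vectors
$v_{1},\ldots,v_{b}$ and their sum as eigenvectors, which forces it to be a
scalar on $V\cong H_{2p-1}(D;\Z/p)$. The Bockstein identifies
$H_{2p}(D;\Z/p)$ with this group, and~(b) follows.
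\end{proof}

\begin{lemma}
  \label{onedegree}
  For every $b\geq 2$ there are $b$ finite $2$-connected co-$H$-spaces of
  the same genus, with rational homology only in degree $3$, no two of which
  are stably homotopy equivalent.
\end{lemma}

\begin{proof}
Choose a prime $p\equiv 1\pmod{2b}$ and take $D$ as in Lemma~\ref{scalar}.
For $k$ prime to $p$, let $C_{k}$ be the cofibre of
\[D\xrightarrow{\pi}\bigvee_{j=1}^{b}S^{2p}
  \xrightarrow{\bigvee\alpha_{1}}\bigvee_{j=1}^{b}S^{3}
  \xrightarrow{k\vee 1\vee\cdots\vee 1}\bigvee_{j=1}^{b}S^{3}.\]
Each map is a co-$H$-map, so $C_{k}$ is a co-$H$-space. The last map induces
a $p$-equivalence $C_{1}\to C_{k}$. Rationally and at all other primes,
$C_{k}$ is a wedge of $b$ copies of $S^{3}$. Thus $C_{k}\sim C_{1}$.

Suppose $g\colon C_{k}\to C_{l}$ is a stable equivalence. We may take it to
be cellular. It then acts on $H_{3}$ with determinant $\pm 1$, and it induces
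a stable self-map of $\Sigma D$ on collapsing the $3$-skeleta. By
Lemma~\ref{scalar}, it acts on $H_{2p+1}(-;\Z/p)$ by a scalar $\lambda$. The
dual of $\mathcal{P}^{1}$ maps $H_{2p+1}(C_{k};\Z/p)$ to $H_{3}(C_{k};\Z/p)$
by the diagonal matrix $(k,1,\ldots,1)$, up to a unit independent of $k$. It
commutes with $g_{*}$, so taking determinants gives
$\pm k\equiv\lambda^{b}l\pmod p$. By the choice of $p$, the $b^{th}$ powers
have index $b$ in $(\Z/p)^{\times}$ and include $-1$. Taking one $k$ from
each coset gives the required spaces.
\end{proof}

The two theorems now follow by assembling these results.

\begin{proof}[Proof of Theorem~\ref{main}]
Suspending an equivalence of loop spaces shows that~(a) implies~(b).

We next show that~(c) implies~(a). Let $X,Y\in\C(N)$ and let
$\varphi\colon\Sigma\Omega X\to\Sigma\Omega Y$ be a homotopy equivalence.
Localizing and applying Theorem~\ref{local} gives $X\sim Y$. As $X$ is
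rationally a wedge of spheres, its rational loop space homology is the tensor
algebra on the desuspension of $H_{*}(X;\Q)$. Let $n\in N$. Since $N$ is not
resonant, no tensor of length at least two has degree $n-1$. So
$F_{n}(\Sigma\Omega X)$ and $F_{n}X$ have the same rank. As
$\ev\circ s\simeq 1$, both $s$ and $\ev$ are therefore isomorphisms on
$F_{n}$. The same is true for $Y$. Hence
\[X\xrightarrow{s}\Sigma\Omega X\xrightarrow{\varphi}\Sigma\Omega Y
  \xrightarrow{\ev}Y\]
is an isomorphism on $F_{n}$ for $n\in N$. For $n\notin N$ we have
$F_{n}X=F_{n}Y=0$. Proposition~\ref{freepart} now gives $X\simeq Y$.

It remains to prove the last assertion, which also shows that~(b)
implies~(c). Suppose that~(\ref{resonance}) holds. Then $n\geq 3$ and each
$n_{j}<n$. Let $C$ run over the $b$ spaces in Lemma~\ref{onedegree}, and put
\[A=S^{n_{1}}\vee\cdots\vee S^{n_{r-1}},\qquad
  B_{C}=S^{n_{r}}\vee\Sigma^{n-3}C.\]
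The spaces $A\vee B_{C}$ lie in $\C(N)$, and by Corollary~\ref{cancel} they
are distinct homotopy types. By Lemma~\ref{loopwedge},
$\Omega(A\vee B_{C})\simeq\Omega A\times\Omega U_{C}$, where
\[U_{C}=\bigvee_{w}S^{|w|+n_{r}}\vee\bigvee_{w}\Sigma^{|w|+n-3}C\]
and $w$ runs over the words in letters $x_{1},\ldots,x_{r-1}$ with
$|x_{j}|=n_{j}-1$. Any two of the wedges $U_{C}$ are matched. The summand
$\Sigma^{|w|+n-3}C$ has rational homology only in degree $|w|+n$, and
by~(\ref{resonance}),
\[|w|+n=|wx_{1}\cdots x_{r-1}|+n_{r}.\]
So $U_{C}$ has a sphere summand in every degree in which it has rational
homology. By Theorem~\ref{absorb}, its homotopy type does not depend on $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
Since $X$ and $Y$ are $2$-connected, an equivalence $W\vee X\to W\vee Y$
gives a homology isomorphism $X\to Y$ by including and pinching. This proves
the first assertion, and the same argument applies $p$-locally. So if
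$\Sigma\Omega(W\vee X)\simeq\Sigma\Omega(W\vee Y)$ then Theorem~\ref{local}
implies that $X\sim Y$.

Conversely, suppose $X\sim Y$. Lemma~\ref{loopwedge} gives
\[\Omega(W\vee X)\simeq\Omega S^{2}\times
  \Omega\Bigl(\bigvee_{i\geq 0}S^{i+2}\vee\bigvee_{i\geq 0}\Sigma^{i}X\Bigr),\]
and likewise for $Y$. The two wedges are matched and contain a sphere of
every dimension at least two. By Theorem~\ref{absorb} they are homotopy
equivalent, so $\Omega(W\vee X)\simeq\Omega(W\vee Y)$. Suspending gives the
remaining implication.
\end{proof}

\section{Examples}
\label{sec:examples}

So far the leading degrees have all come from spheres. Using the bottom cells
of other summands gives smaller examples. We return to the complexes
$Q_{k}=S^{5}\cup_{k\nu}e^{9}$ for $k=1,5,7,11$.

First, consider $S^{3}\vee Q_{k}$. These are four distinct homotopy types, by
Corollary~\ref{cancel}. Lemma~\ref{loopwedge} gives
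\[\Omega(S^{3}\vee Q_{k})\simeq\Omega S^{3}\times
  \Omega\Bigl(\bigvee_{i\geq 0}\Sigma^{2i}Q_{k}\Bigr).\]
The wedge has homology in the odd degrees from $5$ onwards, and $2i+5$ is a
leading degree of $\Sigma^{2i}Q_{k}$. By Theorem~\ref{absorb}, the four loop
spaces are homotopy equivalent, as claimed in the Introduction.

Second, let $A$ and $B$ be connected finite complexes with
$\Sigma A\sim\Sigma B$. Suppose that $H_{m}(A;\Q)$ is one-dimensional and
that the rational homology of $A$ lies in degrees divisible by $m$. The James
splitting gives $\Sigma\Omega\Sigma A\simeq\bigvee_{r\geq 1}\Sigma A^{\wedge r}$,
and similarly for $B$. Replacing one smash factor at a time at each prime
shows that $\Sigma A^{\wedge r}\sim\Sigma B^{\wedge r}$. As $rm+1$ is a
leading degree of $\Sigma A^{\wedge r}$, Theorem~\ref{absorb} gives
\[\Sigma\Omega\Sigma A\simeq\Sigma\Omega\Sigma B.\]
This applies when $A$ is $\mathbb{C}P^{n}$ or $\mathbb{H}P^{n}$. In
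particular, $Q_{k}=\Sigma A_{k}$, where $A_{k}$ is the cofibre of $k$ times
the Hopf map $S^{7}\to S^{4}$. So $\Sigma\Omega Q_{1}\simeq\Sigma\Omega Q_{5}$,
and $\Sigma\Omega$ is not rigid even on two-cell complexes.

Third, we show that $\Omega Q_{1}\not\simeq\Omega Q_{5}$. Thus the two
functors in Theorem~\ref{main} do not always identify the same pairs of
spaces. The loop space homology of $Q_{k}$ is the tensor algebra on classes
$x$ and $y$ of degrees $4$ and $8$. The reduced diagonals of $y$ and $x^{2}$
are $k\,x\otimes x$ and $2\,x\otimes x$, so the primitives of degree $8$ are
generated by $z_{k}=kx^{2}-2y$. Suppose
$\varphi\colon\Omega Q_{1}\to\Omega Q_{k}$ is a homotopy equivalence. Then
\[\varphi_{*}(x)=\pm x,\qquad \varphi_{*}(z_{1})=\pm z_{k},\qquad
  \varphi_{*}(x^{2})=x^{2}+cz_{k}\]
for some integer $c$. The homology suspension $\sigma$ to
$H_{9}(Q_{k})\cong\Z$ sends $x^{2}$ to $0$ and $y$ to $1$. The class $x^{2}$
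comes from $\Omega S^{5}$, whose suspension is a wedge of spheres, so
$\sigma\varphi_{*}(x^{2})=-2c$ is spherical and hence divisible by $24$. Let
$u=\sigma\varphi_{*}(y)$. Applying $\sigma$ to the middle equation gives
$-2c-2u=\pm 2$, so $u\equiv\pm 1\pmod{12}$. The restriction of $\varphi$ to
$A_{1}$ is adjoint to a map $Q_{1}\to Q_{k}$ of degree $\pm 1$ on $H_{5}$ and
degree $u$ on $H_{9}$. By~(\ref{degrees}), $k\equiv\pm 1\pmod{12}$, which
excludes $k=5$.

\section{Extensions of the method I: spaces of finite type}
\label{sec:type}

The genus of a simply-connected finite complex is finite~\cite{W2}. So by
Theorem~\ref{local}, only finitely many homotopy types of finite
co-$H$-spaces share a given loop space. In the finite type setting of
Theorem~\ref{local}, the integral failure is much greater.

\begin{theorem}
  There are uncountably many homotopy types of simply-connected suspensions
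  of finite type whose loop spaces are all homotopy equivalent.
\end{theorem}

\begin{proof}
Let $C(0)$ and $C(1)$ be the spaces given by Lemma~\ref{onedegree} for $b=2$.
For a sequence $\epsilon=(\epsilon_{1},\epsilon_{2},\ldots)$ of zeros and
ones, let
\[X_{\epsilon}=S^{2}\vee S^{2}\vee
  \bigvee_{j\geq 1}\Sigma^{j}C(\epsilon_{j}).\]
The only summand with rational homology in degree $j+3$ is
$\Sigma^{j}C(\epsilon_{j})$. So by Corollary~\ref{cancel}, the homotopy type
of $X_{\epsilon}$ determines every $\epsilon_{j}$. On the other hand,
Lemma~\ref{loopwedge} gives
\[\Omega X_{\epsilon}\simeq\Omega S^{2}\times\Omega\Bigl(
  \bigvee_{i\geq 0}S^{i+2}\vee
  \bigvee_{i\geq 0,\ j\geq 1}\Sigma^{i+j}C(\epsilon_{j})\Bigr).\]
Any two of these wedges are matched, and each contains a sphere of every
dimension at least two. By Theorem~\ref{absorb} they are homotopy equivalent.
\end{proof}

\section{Extensions of the method II: $H$-spaces}
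\label{sec:H}

For $H$-spaces the additional spheres come from suspending a product. Let $Z$
be a finite product of spheres with the product cell structure. Then
$\Sigma Z$ is a wedge of spheres, and for any connected complex $X$,
\begin{equation}
  \label{product}
  \Sigma(Z\times X)\simeq\Sigma Z\vee\bigvee_{\tau}\Sigma^{|\tau|+1}X,
\end{equation}
where $\tau$ runs over the cells of $Z$, including the $0$-cell, and $|\tau|$
is the dimension. The spheres in $\Sigma Z$ deal with low degrees. For high
degrees we use a theorem of Browder and Spanier~\cite{BS}: the top homology
class of a connected finite $H$-complex $X$ is stably spherical. So if that
class has degree $d$, there is an integer $j_{0}\geq 1$ such that $S^{d+j}$
is a retract of $\Sigma^{j}X$ for all $j\geq j_{0}$.

We begin with the analogue of Theorem~\ref{genus}.

\begin{proposition}
  \label{torus}
  Let $X$ and $Y$ be simply-connected finite $H$-complexes and let
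  $Z=(S^{1})^{m}$. Then $Z\times X\simeq Z\times Y$ if and only if
  $X\simeq Y$. If $m$ is sufficiently large, depending only on $X$, then
  \[\Sigma(Z\times X)\simeq\Sigma(Z\times Y)\iff
    \Omega\Sigma(Z\times X)\simeq\Omega\Sigma(Z\times Y)\iff X\sim Y.\]
\end{proposition}

\begin{proof}
The first assertion follows by taking universal covers. If
$\Omega\Sigma(Z\times X)\simeq\Omega\Sigma(Z\times Y)$ then
Theorem~\ref{local} gives $Z\times X\sim Z\times Y$, and taking universal
covers of the localizations gives $X\sim Y$.

Suppose $X\sim Y$. We may assume that $X$ is not contractible. Take
$m\geq d+j_{0}$. The wedges~(\ref{product}) for $X$ and $Y$ are matched, and
have homology in degrees $2$ to $m+d+1$. The spheres in $\Sigma Z$ have every
dimension from $2$ to $m+1$. The summands $\Sigma^{j}X$ with
$j_{0}\leq j\leq m+1$ have sphere retracts of every dimension from $d+j_{0}$
to $m+d+1$. By Theorem~\ref{absorb},
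$\Sigma(Z\times X)\simeq\Sigma(Z\times Y)$. Looping gives the remaining
implication.
\end{proof}

To obtain simply-connected examples we replace the circles by copies of
$S^{3}$ and $S^{7}$. A few degrees at each end then have no sphere, and these
are handled by an explicit map.

\begin{proof}[Proof of Theorem~\ref{manifolds}]
Choose a prime $p\geq 2b+1$. Let $r=p+4$, let $G=SU(r)$ and let $d=\dim G$.
For a positive integer $k$ prime to $(r-1)!$, let $M_{k}$ be the pullback of
the principal $SU(r-1)$-bundle $G\to S^{2r-1}$ along a smooth map of degree
$k$, and let $h\colon M_{k}\to G$ be the bundle map. Then $M_{k}$ is a closed
smooth $2$-connected manifold. Zabrodsky~\cite{Z1} showed that such a
pullback is an $H$-space whenever $k$ is odd, as it is here.

\smallskip\noindent\textit{Step 1: cohomology and genus.} By the
Leray--Hirsch theorem,
\[H^{*}(G)=\Lambda(x_{3},x_{5},\ldots,x_{2r-1}),\qquad
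  H^{*}(M_{k})=\Lambda(y_{3},y_{5},\ldots,y_{2r-1}),\]
where $h^{*}x_{j}=y_{j}$ for $j<2r-1$ and $h^{*}x_{2r-1}=ky_{2r-1}$. So $h$
is an equivalence at primes not dividing $k$. Both bundles are classified by
elements of $\pi_{2r-2}(SU(r-1))\cong\Z/(r-1)!$, so at primes dividing $k$
both total spaces are equivalent to $SU(r-1)\times S^{2r-1}$. Hence
$M_{k}\sim G$.

In the bases dual to the monomials, every determinant of $h$ is a power of
$k$. Since $2r-1>11$, the matrix of $h_{*}$ is the identity in degrees at
most $11$, and is $k$ times the identity in degrees at least $d-11$.

\smallskip\noindent\textit{Step 2: the spheres.} Choose $j_{0}\geq 12$ as
above for $G$. Let $Z=(S^{3})^{a}\times(S^{7})^{2}$, of dimension $z=3a+14$,
where $a$ is large enough that $z-12\geq d+j_{0}$. Checking residues modulo
$3$ shows that $Z$ has cells of every dimension from $12$ to $z-12$. So
$S^{n+1}$ is a summand of $\Sigma Z$ for $12\leq n\leq z-12$, and is a
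retract of some $\Sigma^{|\tau|+1}G$ for $d+j_{0}\leq n\leq z+d-12$. Together
these cover the range $12\leq n\leq z+d-12$.

\smallskip\noindent\textit{Step 3: the suspensions are equivalent.} The
wedges~(\ref{product}) for $M_{k}$ and $G$ are matched, finite and have
torsion-free homology. Let $t$ be the product of the associated integers
$t_{n}$. By Lemma~\ref{index}, $t$ does not depend on $k$. From now on assume
that $k$ is also prime to $t$, and choose $k'$ with $kk'\equiv 1\pmod t$.

Define a map between the wedges, one summand at a time. On $\Sigma Z$ use the
identity. On $\Sigma^{|\tau|+1}M_{k}$ use $\Sigma^{|\tau|+1}h$ if
$|\tau|<z-11$, and $k'$ times this map otherwise. All its determinants are
prime to $t$. Consider the determinant in degree $n+1$.

If $n\leq 11$, only cells with $|\tau|\leq 11$ and homology of $M_{k}$ in
degrees at most $11$ contribute, so the determinant is $1$. If
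$n\geq z+d-11$, only cells with $|\tau|\geq z-11$ and homology of $M_{k}$ in
degrees at least $d-11$ contribute, so the determinant is a power of $kk'$.
For every other $n$, Step~2 shows that $S^{n+1}$ is a retract of a summand of
the target. Let $e$ be the resulting idempotent in homology. Composing with a
self-map of that summand inducing $1+(c-1)e$ multiplies the determinant in
degree $n+1$ by $c$, and affects no other degree. So we can make every
determinant congruent to $1$ modulo $t$. By Lemma~\ref{detlemma},
\[\Sigma(Z\times M_{k})\simeq\Sigma(Z\times G).\]

\smallskip\noindent\textit{Step 4: the manifolds are distinct.} Restricting
to $\Sigma\mathbb{C}P^{r-1}\subseteq G$ shows that, with the standard
generators, $\mathcal{P}^{1}x_{9}=4x_{2r-1}$ modulo decomposables in mod-$p$
cohomology. Hence $\mathcal{P}^{1}y_{9}=4k\,y_{2r-1}$ modulo decomposables.
In the integral cohomology of $Z\times M_{k}$, the indecomposable quotients
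in degrees $9$ and $2r-1$ are infinite cyclic, generated by $y_{9}$ and
$y_{2r-1}$. A homotopy equivalence preserves these generators up to sign. So
$Z\times M_{k}\simeq Z\times M_{l}$ implies that $k\equiv\pm l\pmod p$.

Every nonzero residue class modulo $p$ contains a positive integer prime to
$t\cdot(r-1)!$. So the $H$-spaces $Z\times M_{k}$ include at least
$(p-1)/2\geq b$ distinct homotopy types, all with the same suspension.
\end{proof}

For $H$-spaces we have not given an exact criterion like that in
Theorem~\ref{main}. It would be interesting to know for which rational types
$\Sigma$ and $\Omega\Sigma$ are homotopy rigid on finite $H$-spaces.

\end{document}
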